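\documentclass[aps,twocolumn,prb,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{Weak random anisotropy leaves a single critical mode in the Heisenberg spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an arbitrarily weak random anisotropy changes the critical
behavior of Heisenberg spin glasses with many neighbors per spin. We study a
cubic lattice of clusters of $n$ spins, throughout the critical region and for
sizes up to any power of $n$. Eight of the nine components of the overlap have
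a finite susceptibility, which we compute, while that of the ninth grows at
least as a power of $n$. Without anisotropy the nine coincide. For one cluster,
the limiting critical overlap distribution is exactly that of the Ising
Sherrington-Kirkpatrick model. For the nearest-neighbor model we prove
finiteness at all temperatures and sizes, but only for strong anisotropy.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The exchange interaction of a canonical spin glass (SG) is invariant under spin
rotations. Small random dipolar and Dzyaloshinskii-Moriya (DM) couplings break
this symmetry down to spin inversion. Whether they also change the nature of
the phase transition has been debated for four decades.

Bray and Moore argued, by the replica method, that they make the transition
Ising-like.\cite{BM} Kotliar and Sompolinsky described the corresponding
crossover in mean-field theory.\cite{KS} Kawamura's chirality scenario holds
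instead that a fixed point of the isotropic system keeps control of the
transition.\cite{KAWAMURA}

Mart\'{\i}n-Mayor and P\'erez-Gaviro simulated the three-dimensional model of
Ref.~\onlinecite{MATSUBARA} with weak anisotropy, up to size
$L=32$.\cite{MMPG} They found a chiral-glass susceptibility that did not
diverge. From this they inferred that the Universality Class is not the
isotropic one, and they suggested that it is the Ising one. Later simulations
at strong anisotropy, up to $L=64$, gave exponents compatible with the Ising
values.\cite{BJ} However, the effective chiral anomalous dimension fell from
about $2$ to $0.53(19)$ as the size grew. The missing divergence thus appears to
be a finite-size effect, and at weak anisotropy the change of class remains an
extrapolation.

Rigorous results on SG criticality are recent. Du and Huang determined the
critical overlap distribution of the Ising and spherical
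Sherrington-Kirkpatrick (SK) models.\cite{DH1,DH2} Their work has been carried
over to non-Gaussian couplings and, for the free energy, to the critical
window.\cite{CLSX,PEI} These results concern scalar spins with infinite-range
interactions. We know of no counterpart for Heisenberg spins.

Here we replace the chiral susceptibility by a quantity that can be controlled
exactly. The overlap of two Heisenberg replicas is a $3\times3$ matrix. Let
$\chi_{\rm SG}$ and $\chi_\perp$ be the susceptibilities of its trace and of its
traceless part. Isotropy forces $\chi_\perp/\chi_{\rm SG}=8/3$. On a
three-dimensional lattice of large clusters, we show that any anisotropy keeps
$\chi_\perp$ finite and sends the ratio to zero. In a smaller but still
diverging range of sizes, the law of the scalar overlap field does not depend
on the anisotropy at all (Theorem~\ref{T1}). For one cluster we identify this
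law with the Ising one (Theorem~\ref{T2}). The physical picture is that of Bray
and Moore. Our contribution is its proof in these models.

Section~\ref{MODEL} introduces the model and the interpolation that we use.
Section~\ref{CONTROL} establishes three bounds on the overlaps. The theorems
are stated and proved in Sect.~\ref{RESULTS}, and Sect.~\ref{CONCLUSIONS}
discusses their scope.

\section{MODEL AND METHODS}\label{MODEL}

Each node $x$ of a periodic cubic lattice of side $L\ge3$ carries a cluster of
$n$ unit spins $S_{xi}\in\mathbb R^3$. The Hamiltonian is
\begin{equation}
H=-\frac1{\sqrt{2n}}\sum_{x,y}\sqrt{G_{xy}}\sum_{i,j=1}^n
S_{xi}\cdot K_{xi,yj}S_{yj}.
\end{equation}
Here $G_{xx}=1$, $G_{xy}=\gamma$ for neighboring nodes, and $G_{xy}=0$
otherwise. By $L=1$ we mean one isolated cluster, which is the infinite-range
model. The couplings, one per ordered pair of spins, are independent copies of
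a centered Gaussian $3\times3$ matrix $K$. Its law is invariant under
transposition, and under $K\to OKO^T$ for every signed permutation matrix $O$.
We write $\la\cdots\ra$ for the thermal average over independent replicas and
$\E$ for the disorder average.

By symmetry $\E[KK^T]=\Delta\id$. Set $(A,B)=\tr A^TB$, $|A|^2=(A,A)$, and
\begin{equation}
\cK A=\E[KAK^T]/\Delta .
\end{equation}
The map $\cK$ is self-adjoint, commutes with transposition and fixes $\id$. Its
norm is one, by the Cauchy-Schwarz inequality applied to
$(A,\cK A)=\E(K^TA,AK^T)/\Delta$. Let $\Pi$ project on the multiples of $\id$.
Then $\cK_\perp=\cK-\Pi$ acts on the eight-dimensional space of traceless
matrices. We call the model {\em anisotropic} if the largest eigenvalue
$\kappa$ of $\cK_\perp$ is less than one.

Pure exchange is $K=J\id$ with $\E J^2=1$, and has $\kappa=1$. Now add a
symmetric matrix with six independent entries of variance $D^2/3$. This
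reproduces the covariances of Ref.~\onlinecite{MMPG}. Then $\Delta=1+D^2$, and
the eigenvalues of $\Delta\cK_\perp$ are
\begin{equation}\label{EIGEN}
1,\qquad 1+D^2/3,\qquad 1-D^2/3,
\end{equation}
with multiplicities $2,3,3$. Hence $\kappa<1$ for every $D>0$. Adding instead an
antisymmetric (DM) matrix with independent entries also gives $\kappa<1$.

The overlap matrix of replicas $a,b$ is
\begin{equation}
Q_x^{ab}=\frac1n\sum_iS^a_{xi}(S^b_{xi})^T=\frac{q_x^{ab}}3\id+Q_x^{\perp ab},
\end{equation}
where $q=\tr Q$ is the usual spin overlap. Omitted replica labels are $1,2$.
The susceptibilities are
\begin{equation}
\chi_{\rm SG}=n\sum_y\E\la q_xq_y\ra,\quad
\chi_\perp=n\sum_y\E\la(Q^\perp_x,Q^\perp_y)\ra .
\end{equation}
With pure exchange each replica can be rotated separately, so
$\la Q_x^{\mu\nu}Q_y^{\mu'\nu'}\ra\propto\delta_{\mu\mu'}\delta_{\nu\nu'}$.
Therefore, for all $n$, $L$ and $T$,
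\begin{equation}\label{ISO}
\chi_\perp/\chi_{\rm SG}=8/3\qquad\mbox{(isotropic model)}.
\end{equation}

Let $\beta=\sqrt\Delta/(3T)$. Mean-field theory puts the transition at
$\beta^2(1+6\gamma)=1$. We fix $\alpha\in(0,1]$ and $C_0$, and work in the
window
\begin{equation}\label{WINDOW}
\gamma+|\beta^2-1|\le C_0n^{-\alpha},\qquad \eps:=n^{-\alpha/6}.
\end{equation}
Throughout, $n$ is large. The constants $c,C$ may depend on $\alpha$, $C_0$, the
law of $K$ and the number of replicas, but never on $n$ or $L$.

The usual Ginzburg estimate, which our proofs do not use, shows what this
window contains. Comparing the gradient term $n\gamma(\nabla q)^2$ of the
replicated action with the cubic term $nq^3$ gives a Ginzburg length
$\gamma n^{1/3}$. For $\gamma\sim n^{-1/3}$ this is one lattice spacing, so
large lattices are then outside the mean-field regime.

It is convenient to use $u=\sqrt3S$, which has unit covariance under the
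uniform measure, together with $R=3Q$ and $X=3Q^\perp$. Thus $R=q\id+X$ and
$q^{aa}=1$. The Gaussian process $V=-H/T$ has covariance
\begin{equation}\label{COV}
\E V^aV^b=\frac{n\beta^2}2\sum_{x,y}G_{xy}(R_x^{ab},\cK_{xy}R_y^{ab}),
\end{equation}
with $\cK_{xy}=\cK$. We embed it in the family
\begin{equation}\label{FAMILY}
\cK_{xy}=\Pi+t_{xy}\cK_\perp,\qquad t_{xy}=t_{yx}\in[0,1].
\end{equation}
This is realized by couplings $\sqrt t\,K+\sqrt{1-t}\,K'$, where $K'$ has nine
independent Gaussian entries of variance $\Delta/3$. A bond with $t=0$ is {\em
gauge invariant}: its law does not change when either end is rotated.

We shall often integrate by parts over the disorder.\cite{TALAGRAND} Suppose
that $\E V^lV^m$ has derivative $U^{lm}$ in a parameter $s$, and that $f$ depends
on $k$ replicas. Then
\begin{align}
\frac{d}{ds}\E\la f\ra&=\E\la f\,\cD U\ra,\label{IBP}\\
\cD U&=\frac12\sum_{l,m\le k}U^{lm}-k\sum_{l\le k}U^{l,k+1}\nonumber\\
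&\quad-\frac k2U^{k+1,k+1}+\frac{k(k+1)}2U^{k+1,k+2}.\nonumber
\end{align}
The coefficients of the diagonal terms of $\cD U$ add up to zero, and so do
those of the off-diagonal terms.

\section{CONTROL OF THE OVERLAPS}\label{CONTROL}

We need three estimates, all uniform over the family~(\ref{FAMILY}). Let
$B_x(\delta)$ be the event that $|R_x^{12}|>\delta$ or $|X_x^{11}|>\delta$.

{\em First}, the overlaps of an isolated cluster are small.

\begin{lemma}\label{L1}
For $L=1$, $\beta\le1$ and $n^{-0.18}\le\delta\le1$,
$$\E\la 1_{B(\delta)}\ra\le C\exp(-cn\delta^{11/2}).$$
\end{lemma}

\pf Let $\mu$ be the uniform measure on configurations, and let
$Z(\cdot)=e^{-3n\beta^2/4}\int_{(\cdot)}e^Vd\mu$, with total mass $Z$. By
Eq.~(\ref{COV}), the measure $\E Z(\cdot)$ has density at most
$e^{n|X^{11}|^2/4}$. Likewise, $\E[Z\otimes Z]$ has density at most
$\exp[n(|X^{11}|^2+|X^{22}|^2+2|R^{12}|^2)/4]$.

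{\em One replica.} Let $A$ be symmetric and traceless. The variable $u\cdot Au$
is centered, is at most $m=\sqrt6|A|$, and has variance $6|A|^2/5=m^2/5$. The
Bennett-Hoeffding and Kearns-Saul inequalities\cite{HOEFFDING,KEARNS} give, in
turn,
$$\int e^{u\cdot Au}d\mu\le\tfrac16e^m+\tfrac56e^{-m/5}
\le e^{6m^2/(25\ln5)}\le e^{0.9|A|^2}.$$
Linearizing the square with a Gaussian matrix, we find that
$\int e^{0.27n|X^{11}|^2}d\mu\le C$, because $4\times0.27\times0.9<1$. Hence
\begin{equation}\label{ONE}
\E Z(|X^{11}|>\eta)\le Ce^{-0.02n\eta^2}.
\end{equation}

{\em Two replicas.} For a vector $h$ we have
$\int e^{h\cdot u}d\mu=e^{\psi(|h|^2)}$, where
$$\psi(z)=\ln\frac{\sinh\sqrt{3z}}{\sqrt{3z}}
=\sum_{j\ge1}\ln\Big(1+\frac{3z}{\pi^2j^2}\Big).$$
This function is increasing and concave, and $\psi(z)\le z/2-cz^2$ on $[0,18]$.
Fix the first replica, with $|X^{11}|\le\eta\le1$. For $|A|=1$ and
$0\le\rho\le3$, Jensen's inequality gives
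$$\int e^{n\rho(A,R^{12})}d\mu\le e^{n\psi((1+\eta)\rho^2)}.$$
Apply Markov's inequality to each $A$ in a $1/n$-net of the unit sphere. This
yields
$$\mu(|R^{12}|\ge\rho)\le Cn^9e^{-n[(1-\eta)\rho^2/2+c\rho^4]}.$$
Now sum over $\rho\in[r,3]$ in steps of $1/n$, and use
$\eta\rho^2\le c\rho^4+C\eta^2$:
\begin{multline}\label{TWO}
\E[Z\otimes Z]\big(|X^{11}|,|X^{22}|\le\eta,\ |R^{12}|\ge r\big)\\
\le Cn^{10}e^{Cn\eta^2-cnr^4}.
\end{multline}

{\em Lower tail of $Z$.} We follow an argument of
Talagrand.\cite{TALAGRAND03} Choose $C_1$ such that the set
$|X^{11}|\le C_1n^{-1/2}$ has $\mu$-measure at least $1/2$. Let $Z_0$ and
$\la\cdots\ra_0$ refer to this set. Then $\E Z_0\ge c_0>0$, and
$\E Z_0^2\le Cn^{10}$ by Eq.~(\ref{TWO}). The Paley-Zygmund inequality gives
$\PP(Z_0\ge c_0/2)\ge cn^{-10}$. Using Eq.~(\ref{TWO}) again, with
$r=n^{-0.245}$, we see that
$$\mathcal A=\{Z_0\ge c_0/2,\ \la|R^{12}|^2\ra_0\le2n^{-0.49}\}$$
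also has probability at least $cn^{-10}$.

Write the disorder as a standard Gaussian vector $g$. The function $\ln Z_0$ is
convex in $g$. Its squared gradient is at most $(n/2)\la|R^{12}|^2\ra_0$, which
is at most $n^{0.51}$ on $\mathcal A$. Hence
$\ln Z\ge-C-n^{0.255}\,{\rm dist}(g,\mathcal A)$. Gaussian concentration,
$\PP(\mathcal A)\PP({\rm dist}(g,\mathcal A)\ge\rho)\le e^{-\rho^2/4}$, now gives
\begin{equation}\label{LOWER}
\PP(\ln Z\le-s)\le Cn^{10}\exp(-cs^2n^{-0.51})
\end{equation}
for all $s$ above some constant.

Finally, take $r=\delta$, $\eta=c_1\delta^2$ and $s=c_2n\delta^4$, with $c_1$
small and then $c_2$ small. Equations~(\ref{ONE})--(\ref{LOWER}) bound
$\E\la1_{B(\delta)}\ra$ by
$Cn^{10}(e^{-cn\delta^4}+e^{-cn^{1.49}\delta^8})$. Both $n\delta^4$ and
$n^{1.49}\delta^8$ are at least $n\delta^{11/2}$. The latter is at least
$n^{0.01}$, so the prefactor can be absorbed. \epf

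{\em Second}, the overlaps stay small on the lattice, whatever the other
clusters do.

\begin{lemma}\label{L2}
In the window~(\ref{WINDOW}), for every $L$ and $x$,
$$\E\la1_{B_x(\eps)}\ra\le C\exp(-cn^{1/12}).$$
\end{lemma}

\pf Split $V=V'+V''$ into independent parts. The part $V''$ contains the bonds
that leave $x$ and, if $\beta>1$, the excess variance $\beta^2-1$ of the bonds
inside $x$. Its variance is at most $Cn^{1-\alpha}$ for every configuration. In
the Gibbs measure $\la\cdots\ra'$ of $V'$, cluster $x$ is isolated and
Lemma~\ref{L1} applies to it. Jensen's inequality in the denominator gives
$$\la1_B\ra\le\big\la1_B\exp(V''^1+V''^2-2\la V''\ra')\big\ra'.$$
Averaging over $V''$ costs a factor $e^{Cn^{1-\alpha}}$. This is negligible,
because $n\eps^{11/2}=n^{1-11\alpha/12}$. \epf

{\em Third}, the traceless modes are massive, and their variance is insensitive
to the scalar overlap. The proof uses the cavity method.\cite{TALAGRAND}

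\begin{lemma}\label{L3}
Assume $\kappa<1$ and Eq.~(\ref{WINDOW}). Let $\varphi$ be a function of a fixed
number of replicas, symmetric in the spins of each cluster, with
$1\le\varphi\le n^C$. Suppose that changing one spin, in all replicas at once,
changes $\ln\varphi$ by at most $\ell\le Cn^{-1/2}$. Then, for every node $x$ and
all replica labels $a,b$,
\begin{multline}\label{CAVITY}
n\E\la\varphi\,X_x^{ab}\otimes X_x^{ab}\ra\\
=\big[\theta(1-\theta't_{xx}\cK_\perp)^{-1}P+O(\eps+\ell\sqrt n)\big]\E\la\varphi\ra .
\end{multline}
If $a\ne b$, then $\theta=\theta'=1$ and $P$ is the identity on traceless
matrices. If $a=b$, then $\theta=6/5$, $\theta'=3/5$ and $P$ projects on
symmetric traceless matrices.
\end{lemma}

\pf Let $Y$ be the largest of $\E\la\varphi\ra$ and of the numbers
$n\E\la\varphi|X_y^{lm}|^2\ra$, over all nodes $y$ and labels $l,m$. Single out
one spin $u$ of cluster $x$. Put $v^{lm}=u^l(u^m)^T$, and let $w^{lm}$ be its
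traceless part. A tilde removes this spin: $\tilde R_x=R_x-v/n$,
$\tilde R_y=R_y$ for $y\ne x$, and $\tilde\varphi$ is $\varphi$ with $u$ frozen at
a fixed value.

The bonds of $u$ contribute to Eq.~(\ref{COV}) the term
$$U^{lm}=\beta^2\sum_yG_{xy}(v^{lm},\cK_{xy}\tilde R_y^{lm})
+\frac{\beta^2}{2n}(v^{lm},\cK_{xx}v^{lm}).$$
Write $U=U_0+U_\perp$, where $U_0$ comes from $\Pi$, and
$$U_\perp^{lm}=\beta^2\sum_yG_{xy}t_{xy}(w^{lm},\cK_\perp\tilde X_y^{lm})+O(1/n).$$
For $r,s\in[0,1]$, let $\E_{r,s}$ denote the model with $U$ replaced by
$r(U_0+sU_\perp)$. Thus $\E=\E_{1,1}$. Under $\E_*:=\E_{0,s}$ the $u^l$ are
uniform, mutually independent, and independent of the other spins.

Since $U$ is bounded, Eq.~(\ref{IBP}) and Gronwall's lemma show that the
averages $\E_{r,s}\la f\ra$ of any $f\ge0$ agree within a constant factor. The
diagonal terms $U_0^{ll}$ are constant and cancel in $\cD U$. Outside the events
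of Lemma~\ref{L2}, taken for $x$, its neighbors and the replicas involved, all
other terms are $O(\eps)$. Integrating in $r$ therefore gives, for $|f|\le n^C$,
\begin{equation}\label{DECOUPLE}
|\E_{r,s}\la f\ra-\E_*\la f\ra|\le C\eps\E\la|f|\ra+O(n^{-2}).
\end{equation}

Call $\Sigma$ the left side of Eq.~(\ref{CAVITY}), and drop the labels $ab$ and
$x$. By the symmetry among the spins of the cluster,
\begin{equation}\label{SPLIT}
\Sigma=\E\la\varphi\,w\otimes w\ra+n\E\la\varphi\,w\otimes\tilde X\ra .
\end{equation}
The uniform average of $w\otimes w$ is $\theta P$. So, by Eq.~(\ref{DECOUPLE}),
the first term is $[\theta P+O(\eps+\ell)]\E\la\varphi\ra$. In the second term,
replacing $\varphi$ by $\tilde\varphi$ costs
$O(\ell\sqrt{nY\E\la\varphi\ra})$.

At $r=1$, $s=0$, all bonds of $u$ are gauge invariant. Rotating $u$ in all
replicas sends $w$ to $OwO^T$, whose average over $O$ vanishes. Hence
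$\E_{1,0}\la\tilde\varphi\,w\otimes\tilde X\ra=0$, and
$$n\E\la\tilde\varphi\,w\otimes\tilde X\ra
=n\int_0^1\!ds\,\E_{1,s}\la\tilde\varphi\,w\otimes\tilde X\,\cD U_\perp\ra .$$
This step supplies a second factor of $X$. By the Cauchy-Schwarz inequality,
$n\E\la\tilde\varphi|\tilde X||\cD U_\perp|\ra\le CY$. We may therefore replace
$\E_{1,s}$ by $\E_*$ at a cost $O(\eps Y)$. At the same cost we set $\beta=1$,
and drop from $U_\perp$ the terms $y\ne x$ and the term $O(1/n)$.

Now average over the $u^l$. Only the term $\{l,m\}=\{a,b\}$ of $\cD U_\perp$
survives. Its coefficient is $1$ if $a\ne b$, and $1/2$ if $a=b$. The result is
$\theta't_{xx}\cK_\perp n\E_*\la\tilde\varphi\tilde X\otimes\tilde X\ra$. We
return to $\E$ by Eq.~(\ref{DECOUPLE}) and remove the tildes, again at a cost
$O(\eps Y)$. Altogether,
\begin{multline*}
(1-\theta't_{xx}\cK_\perp)\Sigma=\theta P\,\E\la\varphi\ra\\
+O\big(\eps Y+\ell\sqrt{nY\E\la\varphi\ra}\big).
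\end{multline*}
Since $\kappa<1$, the operator on the left has a bounded inverse. Taking the
trace and maximizing over $x,a,b$, we get
$Y\le C\E\la\varphi\ra+C\eps Y+C\sqrt{Y\E\la\varphi\ra}$. Thus
$Y\le C\E\la\varphi\ra$, and Eq.~(\ref{CAVITY}) follows. \epf

The function $\varphi=(1+n|X_x^{ab}|^2)^k$ meets the hypotheses, with
$\ell=Cn^{-1/2}$. By induction on $k$,
\begin{equation}\label{MOMENTS}
\E\la(n|X_x^{ab}|^2)^k\ra\le C_k\qquad\mbox{for every }k.
\end{equation}

\section{RESULTS}\label{RESULTS}

We begin with the lattice of clusters. Let $\hat q=(3n)^{1/3}q$ be the overlap
on the critical scale of one cluster.

\begin{theorem}\label{T1}
Assume $\kappa<1$ and Eq.~(\ref{WINDOW}), and fix $\omega>0$. The following
hold for large $n$, uniformly in $L\le n^\omega$.

(a) For every $k$, and all nodes at graph distance at least $k$,
$n|\E\la(Q_x^\perp,Q_y^\perp)\ra|\le C_k\gamma^k$. Moreover,
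\begin{equation}
\chi_\perp=\tfrac19\,\tr(1-\cK_\perp)^{-1}+O(\eps).
\end{equation}

(b) $\chi_{\rm SG}\ge c/\eps$. Hence $\chi_\perp/\chi_{\rm SG}=O(n^{-\alpha/6})$.

(c) Let $f$ be a function of the field $\hat q_x^{ab}$ of a fixed number of
replicas, with $|f|\le1$ and Lipschitz constant at most one in each variable.
Then $\E\la f\ra$ is within $CL^3\eps$ of its value in the gauge-invariant model
($t\equiv0$) with the same $\beta$ and $\gamma$.
\end{theorem}

For the covariances of Ref.~\onlinecite{MMPG}, Eq.~(\ref{EIGEN}) turns (a) into
\begin{equation}\label{CHIPERP}
\chi_\perp\longrightarrow\frac{35}{36}\Big(1+\frac1{D^2}\Big).
\end{equation}
Part (b) should be compared with Eq.~(\ref{ISO}). Part (c) says that, for
$L^3\ll n^{\alpha/6}$, the weakest and the strongest anisotropy produce the same
scalar overlap field.

\medskip
\pf (a) For $j=1,\dots,k$, give a common parameter $t_j$ to the edges that join
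the nodes at distances $j-1$ and $j$ from $x$. Each of these $k$ disjoint shells
separates $x$ from $y$. Let $F(t_1,\dots,t_k)=n\E\la(X_x,X_y)\ra$.

Suppose that some $t_j=0$. Apply a signed permutation $O$ to all the spins
inside shell $j$, in both replicas, and transform the couplings accordingly.
The law of the couplings does not change, since those on the shell are gauge
invariant. But $X_x$ becomes $OX_xO^T$, whose average over $O$ is zero. So
$F=0$ whenever some $t_j=0$, and therefore
$$F(1,\dots,1)=\int_{[0,1]^k}\partial_{t_1}\cdots\partial_{t_k}F\,dt .$$
By Eq.~(\ref{IBP}), each derivative inserts a sum of at most $C_k$ terms of the
form $n\beta^2\gamma(X_z^{lm},\cK_\perp X_{z'}^{lm})$, with bounded
coefficients. H\"older's inequality and Eq.~(\ref{MOMENTS}) give
$|F|\le C_k\gamma^k$.

The nodes $y\ne x$ thus contribute $O(\gamma+L^3\gamma^k)$ to $\chi_\perp$. This
is $O(\gamma)$ if $\alpha(k-1)\ge3\omega$. The term $y=x$ is given by
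Lemma~\ref{L3} with $\varphi=1$.

(b) Each $\la q_xq_y\ra$ is a sum of squares of spin correlations. It is
therefore enough to bound $\varrho=n\E\la q_x^2\ra$ from below. In the notation
of Lemma~\ref{L3}, let $\pi_u=\tr v^{12}/3$. As in Eq.~(\ref{SPLIT}),
$$\varrho=\E\la\pi_u^2\ra+n\E\la\pi_u\tilde q_x\ra .$$
The first term is $\E|\la SS^T\ra|^2\ge1/3$. The second vanishes under $\E_*$,
so it equals $n\int_0^1dr\,\E_{r,1}\la\pi_u\tilde q_x\cD U\ra$.

Translation invariance and Eq.~(\ref{MOMENTS}) give
$n\E\la|\tilde q_x\cD U|\ra\le C(\varrho+1)$. Hence we may pass to $\E_*$ at a
cost $O(\eps(\varrho+1))$. Only the pair $\{1,2\}$ survives the average over the
$u^l$. It contributes
$$n\beta^2\sum_yG_{xy}\E_*\la\tilde q_x\tilde q_y\ra+O(\E_*\la|\tilde q_x|\ra),$$
which is $\varrho+O(\eps(\varrho+1))$. The two terms $\varrho$ cancel, leaving
$1/3\le C\eps(\varrho+1)$.

(c) Set all $t_{xy}=t$. Let $\varphi$ be as in Lemma~\ref{L3}, with
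$\ell=Cn^{-2/3}$, so that $\ell\sqrt n=O(\eps)$. Then
$$\frac d{dt}\E\la\varphi\ra=\frac{n\beta^2}2\sum_{x,y}G_{xy}
\E\la\varphi\,\cD(X_x,\cK_\perp X_y)\ra .$$
Each term with $x\ne y$ is $O(\gamma)\E\la\varphi\ra$, by Lemma~\ref{L3} and the
Cauchy-Schwarz inequality. For $x=y$, the leading part of Eq.~(\ref{CAVITY})
depends on the replica labels only through whether they coincide. It therefore
cancels in $\cD$. We conclude that
\begin{equation}\label{TRANSFER}
\big|\ln\E_{t=1}\la\varphi\ra-\ln\E_{t=0}\la\varphi\ra\big|\le CL^3\eps .
\end{equation}
Now take $\varphi=2+f$. \epf

We turn to the identification of the Universality Class, for one cluster. We
first state the results of Du and Huang that we need. Let $W$ be the
$M\times M$ matrix of the Gaussian orthogonal ensemble, normalized so that
$\sigma\cdot W\sigma/2$ has covariance $Mq^2/2$, where
$q=\sigma\cdot\sigma'/M$. Put $\hat q=M^{1/3}q$. For a probability measure $\nu$
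on the sphere $|\sigma|^2=M$, let $Z_\nu$ and $\la\cdots\ra_\nu$ be the partition
function and the Gibbs average for the weight $e^{\sigma\cdot W\sigma/2}d\nu$.
Let I be the uniform measure on $\{\pm1\}^M$ and S the uniform measure on the
sphere. Put $r_\nu=Z_\nu/Z_{\rm S}$.

For $h\ge0$, let $\Phi$ be a map into a Hilbert space with
$(\Phi(\sigma),\Phi(\sigma'))=e^{h\hat q}$, and put
$\Psi_\nu=r_\nu\la\Phi\ra_\nu$. There is an $h_0>0$ for which the following hold
as $M\to\infty$.

(i) $\E(r_{\rm I}-1)^2\le CM^{-1/3}$ and
$\E\la e^{2h_0|\hat q|}\ra_{\rm S}\le2$ (Ref.~\onlinecite{DH1}, Theorem~1.6 and
Corollary~1.7).

(ii) $\E\|\Psi_{\rm I}-\Psi_{\rm S}\|^2\to0$ for $0\le h<h_0$
(Ref.~\onlinecite{DH2}, Sects.~1.3 and 3).

(iii) For both I and S, the thermal distribution of $\hat q$ converges in law
to one and the same random measure $\mathfrak P$, built from the Airy$_1$ point
process. In both cases $\E\la\hat q^2\ra$ tends to
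$\E\int z^2\mathfrak P(dz)\in(0,\infty)$ (Ref.~\onlinecite{DH2}, Theorem~1.1 and
Corollary~1.2).

We also consider the chiral overlap of the cluster. With
$\zeta_{ijk}=S_i\cdot(S_j\times S_k)$, it is
$q_{\rm CG}=n^{-3}\sum_{ijk}\zeta^1_{ijk}\zeta^2_{ijk}=6\det Q$.

\begin{theorem}\label{T2}
Let $L=1$, $\kappa<1$ and $T=\sqrt\Delta/3$. As $n\to\infty$, the thermal
distribution of $\hat q=(3n)^{1/3}q$ converges in law to the Ising limit
$\mathfrak P$, and
\begin{equation}
\chi_{\rm SG}=\tfrac13(3n)^{1/3}\Big[\E\!\int\! z^2\,\mathfrak P(dz)+o(1)\Big].
\end{equation}
Moreover, $3n\,q_{\rm CG}-\frac29\hat q^3\to0$ in probability.
\end{theorem}

\pf Take $\alpha=1$ and $M=3n$. At $t=0$ the covariance~(\ref{COV}) is
$Mq^2/2$. The model is then the one defined above, with $\nu=\mu$ the uniform
measure on $n$ spins of length $\sqrt3$.

The vectors $(\pm1,\pm1,\pm1)$ have length $\sqrt3$. Hence $\mu$ is the average
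of the rotated measures $O{\rm I}$, where $O$ is a Haar element of
${\rm O}(3)^n\subset{\rm O}(M)$. Both $r_\nu$ and $\Psi_\nu$ are linear in $\nu$,
and
$$\|\Psi_{O\rm I}(W)-\Psi_{\rm S}(W)\|
=\|\Psi_{\rm I}(O^TWO)-\Psi_{\rm S}(O^TWO)\|.$$
Since $O^TWO$ has the law of $W$, Jensen's inequality carries (i) and (ii) over
to Heisenberg spins:
$$\E(r_\mu-1)^2\le CM^{-1/3},\qquad\E\|\Psi_\mu-\Psi_{\rm S}\|^2\to0 .$$
Now $\|\Psi_\nu\|^2=r_\nu^2\la e^{h\hat q}\ra_\nu$, and
$\la e^{h\hat q}\ra_{\rm S}$ is bounded in $L^2$ by (i). Therefore
\begin{equation}\label{LAPLACE}
\E\big|r_\mu^2\la e^{h\hat q}\ra_\mu-\la e^{h\hat q}\ra_{\rm S}\big|\to0,
\qquad0\le h<h_0 .
\end{equation}

Both thermal distributions are symmetric, and $r_\mu\to1$ in probability. Fix
$h_1\in(0,h_0)$. With probability close to one, both distributions lie in a
compact set of symmetric laws with $\int\cosh(h_1z)\le C$. On this set the
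Laplace transforms at $h<h_1$ are continuous and separate points, and the
second moment is continuous. By Eq.~(\ref{LAPLACE}), the two distributions and
their second moments are asymptotically equal in probability. Statement (iii)
then identifies the limit as $\mathfrak P$.

Next we average the second moment. On the event $r_\mu\ge1/2$ we have
$\la\hat q^2\ra_\mu\le Cr_\mu^2\la e^{h_1\hat q}\ra_\mu$, which is uniformly
integrable by Eq.~(\ref{LAPLACE}). The complementary event has probability
$O(n^{-1/3})$. By Lemma~\ref{L1} with $\delta=n^{-0.18}$, it contributes
$O(n^{-1/3}n^{2/3-0.36})+o(1)$, which tends to zero.

It remains to pass from $t=0$ to $t=1$. Equation~(\ref{TRANSFER}) with
$\varphi=1+\hat q^2$ transfers the second moment, which also gives tightness.
Theorem~\ref{T1}(c) with $f=\prod_jf_j(\hat q^{2j-1,2j})$ transfers
$\E\prod_j\la f_j(\hat q)\ra$ for bounded Lipschitz $f_j$. These numbers
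determine the law of the random measure.

Finally, $M^{1/3}Q^\perp\to0$ in probability by Eq.~(\ref{MOMENTS}). Hence
$6\det(M^{1/3}Q)-6(\hat q/3)^3\to0$ in probability. \epf

The last statement confirms, in the infinite-range model, the suggestion of
Ref.~\onlinecite{MMPG} that the chirality is only a composite operator.

The gauge argument of Theorem~\ref{T1}(a) also works with one spin per node,
provided that the anisotropy is strong. It can then be combined with a
comparison to percolation, a familiar device for disordered
magnets.\cite{NEWMAN}

\begin{theorem}\label{T3}
Let $H=-\sum_{\la x,y\ra}S_x\cdot(J_{xy}\id+D_{xy})S_y$ on the periodic cubic
lattice. Let $J_{xy}$ be standard Gaussian, and let $D_{xy}$ have nine
independent centered Gaussian entries of variance $D^2>16/3$. Put
$p=1-(1+3/D^2)^{-1/2}$, so that $p<1/5$. Then, for all $T>0$ and all $L$,
\begin{equation}
|\E\la(Q_x^\perp,Q_y^\perp)\ra|\le\frac{6\,(5p)^{d(x,y)}}{5(1-5p)},\quad
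\chi_\perp\le\frac{1+p}{1-5p},
\end{equation}
where $d(x,y)$ is the graph distance.
\end{theorem}

\pf The law of a bond matrix differs from the gauge-invariant law $\nu_0$ of
$D_{xy}$ only along $\id/\sqrt3$. There its variance is $D^2+3$ instead of
$D^2$. It can therefore be written as $(1-p)\nu_0+p\nu_1$, where the probability
measure $\nu_1$ is invariant under conjugation by rotations.

Call a bond open if it is drawn from $\nu_1$, and condition on the set of open
bonds. All bonds that leave the open component of $x$ are gauge invariant. If
$y$ lies outside this component, averaging over a rotation of its spins shows
that the correlation vanishes. Otherwise the correlation is at most one in
absolute value. Both bounds follow, since there are at most $6\cdot5^{j-1}$
self-avoiding paths of length $j$ from $x$. \epf

\section{CONCLUSIONS}\label{CONCLUSIONS}

We have proved that random anisotropy, however weak, removes eight of the nine
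soft modes of a Heisenberg spin glass made of large clusters. In three
dimensions this holds across the critical window, and for sizes that exceed the
Ginzburg length by any power of $n$. The ratio $\chi_\perp/\chi_{\rm SG}$ drops
from $8/3$ to zero. For one cluster, the surviving mode has precisely the Ising
overlap distribution and susceptibility amplitude. In these models, the change
of Universality Class inferred in Ref.~\onlinecite{MMPG} no longer rests on the
chiral sector.

We have not settled the nearest-neighbor model at weak anisotropy. In
Theorem~\ref{T1} the cluster size must be large in terms of $D$, and the limit
$L\to\infty$ at fixed $n$ is not covered. Theorem~\ref{T3} covers that limit but
needs strong anisotropy. It shows that $\chi_\perp$ stays finite at any
transition of that model, without proving that one exists. For $L>1$ we have
reduced all anisotropies to the gauge-invariant model, but we have not
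identified that model with an Ising one. The ratio $\chi_\perp/\chi_{\rm SG}$
needs only two replicas and has an exactly known isotropic value, so it offers
a direct way to follow the crossover in simulations.

\end{document}
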